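\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cC}{{\rm C}}
\newcommand{\qQ}{{\rm Q}}
\newcommand{\gG}{{\rm G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\DeclareMathOperator{\Tr}{tr}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Entropy cones of the triangle causal structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entropy vector approach tests a causal structure with linear inequalities for the entropies of its observed variables. We show that for the triangle, with classical or with quantum sources, no finite list of inequalities is complete, even if polynomial ones are admitted: neither entropy cone is semialgebraic. The proof rests on a new family of inequalities that holds for arbitrary quantum sources and that a classical model matches up to a constant factor. This answers the question of whether the quantum triangle obeys further entropic constraints. In contrast, when all generalised probabilistic theories are allowed the cone is polyhedral, and we determine it exactly. We also show that the closure of the set of achievable entropy vectors is not convex in the classical and quantum cases, contrary to a statement in the literature.
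\end{abstract}

\maketitle

\section{Introduction}
A causal structure with unobserved nodes restricts the correlations among the observed ones. Entropy is a convenient way to express such restrictions, because the resulting inequalities are linear and do not depend on alphabet sizes. Weilenmann and Colbeck~\cite{review} give a unified account of this approach for classical, quantum and more general causes. For the instrumental scenario and for line-like structures it is known to end in a finite and complete list of inequalities~\cite{review,line}.

The triangle, in which three observed variables have pairwise common causes, has resisted such a description. Fritz derived a monogamy inequality for it~\cite{Fritz}, which holds in all generalised probabilistic theories~\cite{HLP}. The classical consequences of the Shannon inequalities were computed in~\cite{CLG}. They were tightened in~\cite{nonShan} by means of the non-Shannon inequalities of~\cite{ZY,Matus}, giving infinite families whose coefficients are quadratic in a parameter. These derivations use a joint distribution of sources and outcomes, which is unavailable for quantum sources. The quantum method of~\cite{CMG} gives finitely many constraints, all of Shannon type. Whether the quantum triangle obeys any others is asked in~\cite{review}, and whether it can violate the classical non-Shannon constraints is asked in~\cite{nonShan}.

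Our main result concerns the interaction information $t=I(Y:Z)-I(Y:Z|X)$. Fritz's inequality implies $H(X)\geq2t$. We prove that, for classical and for quantum sources, the infimum of $H(X)/t$ subject to $t>0$ and $I(Y:Z|X)\leq rt$ is
$$2+\Theta(1/\log r)\qquad(r\to\infty).$$
No semialgebraic set has such a boundary. The unconstrained entropy cone of four variables has recently been shown not to be semialgebraic (see~\cite{RS} for an account), using inequalities with exponential coefficients~\cite{DFZ,book} and a strategy from~\cite{GMM}. We also pair an exponential family with a matching example. The four-variable result does not settle the classical triangle, since imposing independences and marginalising can leave a polyhedral cone, and it does not apply to quantum sources.

In Section~\ref{sec:setup} we introduce the cones, give the example and show that convexity fails. Section~\ref{sec:ineq} contains the inequalities for quantum sources. In Section~\ref{sec:shape} we draw the consequences for the triangle and for larger networks and treat generalised theories. Section~\ref{sec:open} lists what remains open.

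\section{Entropy vectors for the triangle}\label{sec:setup}

\subsection{Compatible distributions and their cones}
The triangle $C_3$ has observed nodes $X$, $Y$, $Z$ with finite alphabets and independent unobserved sources $A$, $B$, $C$. The parents of $X$ are $B$ and $C$, those of $Y$ are $A$ and $C$, and those of $Z$ are $A$ and $B$. In $C_3^\cC$ the sources are random variables. In $C_3^\qQ$ they are states on $A_YA_Z$, $B_XB_Z$ and $C_XC_Y$, and each observed node applies a POVM to its two subsystems\footnote{We take the systems to be finite dimensional. Truncating the sources approximates the distribution of any infinite-dimensional model, so all our inequalities extend to these by continuity.}. In $C_3^\gG$ the states and measurements may come from any causal operational-probabilistic theory~\cite{CDP,HLP}.

\begin{definition}
For each version of $C_3$, the set $\Gamma^*\subset\mathbb{R}^7$ consists of the vectors $(H(X),H(Y),\ldots,H(XYZ))$ of all compatible distributions. The \emph{entropy cone} $\cK$ is the smallest closed convex cone containing $\Gamma^*$.
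\end{definition}

Thus $\cK$ is the set cut out by all valid homogeneous linear inequalities, and $\cK(C_3^\cC)\subseteq\cK(C_3^\qQ)\subseteq\cK(C_3^\gG)$. Logarithms are to base 2, and we abbreviate
\begin{gather*}
a=I(Y:Z|X),\qquad b=I(X:Z|Y),\qquad c=I(X:Y|Z),\\
t=I(Y:Z)-a=I(X:Z)-b=I(X:Y)-c,\\
d=H(X)-I(X:Y)-I(X:Z)=H(X|YZ)-t,\qquad \Delta=H(X)-2t=b+c+d.
\end{gather*}

\subsection{Known constraints}
We rely on two results about the triangle.

\begin{prop}[Fritz~\cite{Fritz}; Henson, Lal \& Pusey~\cite{HLP}]\label{prop:fritz}
Every distribution compatible with $C_3^\gG$ obeys $d\geq0$, and likewise after permuting $X$, $Y$ and $Z$.
\end{prop}

\begin{prop}[Quantum Finner inequality, Renou et al.~\cite{Renou}, Theorem 2]\label{prop:finner}
For a distribution compatible with $C_3^\qQ$ and non-negative functions $f$, $g$, $h$,
$$\mathbb{E}[f(X)g(Y)h(Z)]\leq\sqrt{\mathbb{E}[f(X)^2]\,\mathbb{E}[g(Y)^2]\,\mathbb{E}[h(Z)^2]}.$$
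\end{prop}

The second has an entropic form, by a standard duality~\cite{CC,Renou}.

\begin{lemma}\label{lem:finner}
If $P_{XYZ}$ is compatible with $C_3^\qQ$, then any $W$ jointly distributed with $XYZ$ obeys
$$I(W:X)+I(W:Y)+I(W:Z)\leq2I(W:XYZ).$$
\end{lemma}
\begin{proof}
Fix $w$, let $f(x)=\sqrt{P(x|w)/P(x)}$ and define $g$ and $h$ similarly. Proposition~\ref{prop:finner} and Jensen's inequality give
$0\geq\log\mathbb{E}[fgh]\geq\mathbb{E}[\log(fgh)\mid w]-D(P_{XYZ|w}\|P_{XYZ})$. Now average over $w$.
\end{proof}

A classical model with $t>0$ was built from AND and OR gates in~\cite{nonShan}. We use a version with strongly biased sources.

\begin{example}[Rare coincidences]\label{ex:rare}
Let $A$, $B$, $C$ be independent bits, each equal to 1 with probability $p$, and set
$$X=B\wedge C,\qquad Y=A\vee C,\qquad Z=A\vee B.$$
The event $X=1$ has probability $p^2$ and implies $Y=Z=1$. For $V\subseteq\{Y,Z\}$, let $q$ be the probability that all members of $V$ equal 1. Then, with $h_2$ the binary entropy,
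$$H(X|V)=q\,h_2(p^2/q)=p^2\log(eq/p^2)+O(p^4/q).$$
Here $q$ is $1$, $2p-p^2$ or $p+p^2-p^3$. Writing $\ell=\log(1/p)$, we have up to $O(p^3)$
$$H(X)=p^2(2\ell+\log e),\quad H(X|Y)=H(X|Z)=p^2(\ell+1+\log e),\quad H(X|YZ)=p^2(\ell+\log e).$$
Since $t=H(X)-H(X|Y)-H(X|Z)+H(X|YZ)$, it follows that
\begin{equation}\label{eq:example}
t=p^2(\ell-2+O(p)),\qquad\Delta=p^2(4+\log e+O(p)).
\end{equation}
Moreover $a\leq H(Y)=(2+o(1))p\ell$, so $a\leq3t/p$ for small $p$.
\end{example}

\subsection{Failure of convexity}
Lemma~9 of~\cite{review} states that the closure of the set of entropy vectors of a classical causal structure is a convex cone. The quantum analogue is noted as unknown in~\cite{nonShan}. Both fail, which is why we distinguish $\cK$ from $\overline{\Gamma^*}$.

\begin{prop}\label{prop:nonconvex}
Every distribution compatible with $C_3^\qQ$ with $0<H(Z)<1$ obeys
\begin{equation}\label{eq:small}
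t\leq\sqrt{H(X)H(Y)H(Z)}+\frac{H(Z)}{\ln(1/H(Z))}.
\end{equation}
Hence $\overline{\Gamma^*}(C_3^\cC)$ and $\overline{\Gamma^*}(C_3^\qQ)$ are neither convex nor cones.
\end{prop}
\begin{proof}
Let $z_0$ be a most likely value of $Z$, let $\epsilon=P(Z\neq z_0)$ and $R=P_{XY|z_0}$. The function $i(x,y)=\log\frac{P(x,y)}{P(x)P(y)}$ is at most $-\log P(x)$ and at most $-\log P(y)$, so it is at most their geometric mean. Proposition~\ref{prop:finner} therefore gives
$\mathbb{E}[i\,1_{Z\neq z_0}]\leq\sqrt{\epsilon H(X)H(Y)}$. Furthermore,
$$\mathbb{E}_R[i]-I(X:Y)_R=D(R_X\|P_X)+D(R_Y\|P_Y)-D(R\|P_{XY})\leq D(R_X\|P_X)\leq-\log(1-\epsilon).$$
As $I(X:Y|Z)\geq(1-\epsilon)I(X:Y)_R$ and $-(1-\epsilon)\ln(1-\epsilon)\leq\epsilon$, we obtain $t\leq\sqrt{\epsilon H(X)H(Y)}+\epsilon\log e$. Now $H(Z)\geq-\log(1-\epsilon)\geq\epsilon$, and hence $H(Z)\geq\epsilon\log(1/\epsilon)\geq\epsilon\log(1/H(Z))$. This proves~\eqref{eq:small}, which extends to the closures by continuity.

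Both closures contain $0$ and, by Example~\ref{ex:rare}, a vector $v$ with $t>0$. At $\lambda v$ the left side of~\eqref{eq:small} is proportional to $\lambda$ and the right side is $o(\lambda)$. So $\lambda v$ lies in neither closure for small $\lambda>0$.
\end{proof}

By projection, the closure for all six classical variables is not convex either. The argument in~\cite{review} exchanges taking the closure with imposing the independence constraints, and this step is not valid. The outer approximations derived there are unaffected.

\section{Inequalities for quantum sources}\label{sec:ineq}
Throughout this section $P_{XYZ}$ is generated by a fixed model in $C_3^\qQ$.

\subsection{Inequalities with quadratic coefficients}
We first show that one of the classical families of~\cite{nonShan} cannot be violated with quantum sources. The argument follows~\cite{MMRV,Matus}, with Lemma~\ref{lem:finner} replacing the step that involves a source.

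\begin{prop}\label{prop:matus}
For every integer $s\geq1$, $\ st\leq a+\tfrac12s(s+1)(b+c)$.
\end{prop}
\begin{proof}
Given $XYZ$, let $W_k$ consist of $k$ further independent samples from $P_{X|YZ}$. Then $I(W_k:XYZ)=I(W_k:YZ)$, so Lemma~\ref{lem:finner} and subadditivity give
$$I(W_k:X)\leq I(W_k:Z|Y)+I(W_k:Y|Z)\leq k(b+c).$$
Let $a_k=I(Y:Z|W_k)$, so that $a_1=a$ and $a_{k+1}=I(Y:Z|W_kX)$. Then
$$a_k-a_{k+1}=I(X:YW_k)+I(X:ZW_k)-I(X:YZ)-I(X:W_k)\geq t-k(b+c).$$
Sum over $k=1,\ldots,s$ and use $a_{s+1}\geq0$.
\end{proof}

The case $s=1$ is the non-Shannon constraint displayed in Figure~1 of~\cite{review}. When $a\leq rt$, this family forces $\Delta/t$ to be at least of order $1/r$. The rest of the section improves this to $1/\log r$.

\subsection{Splitting an auxiliary variable}

\begin{definition}
For $V\in\{Y,Z\}$, a \emph{$V$-extension} is a distribution $Q_{WXV}$, with $W$ finite, such that $Q_{XV}=P_{XV}$. We associate with it
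$$m(Q)=I(W:X),\qquad u(Q)=I(W:V|X),\qquad\kappa(Q)=I(W:X|V).$$
The \emph{transfer} $\hat Q$ of a $Y$-extension $Q$ is the $WXZ$ marginal of $Q_{W|XY}P_{XYZ}$. It is a $Z$-extension with $\hat Q_{WX}=Q_{WX}$. The transfer of a $Z$-extension is defined symmetrically.
\end{definition}

Note that $I(W:V)=m+u-\kappa$. The next two lemmas are stated for $Y$-extensions. They also hold with $Y\leftrightarrow Z$ and $b\leftrightarrow c$.

\begin{lemma}\label{lem:transfer}
Every $Y$-extension obeys $\kappa(\hat Q)\leq\kappa(Q)+c$ and $m(Q)-2\kappa(Q)\leq u(Q)+c$.
\end{lemma}
\begin{proof}
Under $Q_{W|XY}P_{XYZ}$ we have $I(W:Z|XY)=0$, so
$$I(W:X|Z)\leq c+I(W:X|YZ)\leq c+I(W:XZ|Y)=c+\kappa.$$
This is the first claim, and it implies $I(W:Z)\geq m-\kappa-c$. Since $I(W:XYZ)=m+u$, Lemma~\ref{lem:finner} gives $I(W:Z)\leq u+\kappa$. The second claim follows.
\end{proof}

The outcome $X$ coexists with the systems $C_Y$ and $B_Z$. Using von Neumann entropies, define
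$$\delta_Y=I(X:C_Y)-I(X:Y),\qquad\delta_Z=I(X:B_Z)-I(X:Z).$$
Both are non-negative by data processing. Because $C_Y$ and $B_Z$ are independent, strong subadditivity gives $I(X:C_Y)+I(X:B_Z)\leq I(X:C_YB_Z)\leq H(X)$, i.e.,
\begin{equation}\label{eq:deltas}
\delta_Y+\delta_Z\leq d.
\end{equation}

The following lemma is the central step. With classical sources one would prove it by generating a second outcome $Y'$ from $C$ and a fresh copy of $A$. A quantum system $C_Y$ cannot be used twice in this way. Instead we expand the identity on many copies of $C_Y$ in the measurement operators for $Y'$, and select a joint type that carries a non-negligible part of the amplitude.

\begin{lemma}[Splitting]\label{lem:split}
For every $Y$-extension $Q$ there is a $Y$-extension $Q'$ with $Q'_{WX}=Q_{WX}$ such that
\begin{align}
\kappa(Q')&\leq\kappa(Q)+\delta_Y,\label{eq:split1}\\
u(Q')+u(\hat Q)&\leq u(Q)+d.\label{eq:split2}
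\end{align}
\end{lemma}
\begin{proof}
We write $P$ also for $Q_{W|XY}P_{XYZ}$ and its marginals. We may assume that every single outcome has positive probability.

Let $\tau_x$ be the unnormalised state of $C_YB_Z$ when $X=x$. Absorbing the source $A$ into the measurements at $Y$ and $Z$ gives a POVM $\{E_{yz}\}$ on $C_YB_Z$ with $P(x,y,z)=\Tr(E_{yz}\tau_x)$. The causal structure implies
$$\sum_zE_{yz}=F_y\otimes1,\quad\sum_yE_{yz}=1\otimes G_z,\quad\sum_x\tau_x=\gamma\otimes\beta,$$
where $\{F_y\}$ and $\{G_z\}$ are POVMs, and $\gamma$ and $\beta$ are the states of $C_Y$ and $B_Z$. Write $\Tr_{B_Z}\tau_x=P(x)\gamma_x$, $S=H(C_Y)$ and $S'=H(C_Y|X)$.

\emph{Typicality.} Take $n$ copies. Bold letters denote strings, and as subscripts they denote tensor products. Call a tuple of strings typical if it has positive probability and its type (empirical distribution) is within $n^{-1/3}$ of the relevant marginal of $P$ in $\ell_1$-norm. Subtuples of typical tuples are typical, and the typical tuples have total probability tending to 1. Each has probability $2^{-nH+o(n)}$, where $H$ is the relevant joint entropy. All terms $o(n)$ are uniform in the strings.

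We also use the standard bound~\cite{CK} that, for a fixed string ${\bf v}$, a joint type $T_{UV}$ and any i.i.d.\ distribution of ${\bf u}$,
\begin{equation}\label{eq:types}
\Pr[({\bf u},{\bf v})\text{ has type }T]\leq2^{-nI(U:V)_T}.
\end{equation}

Let $\Pi$ be the spectral projector of $\gamma^{\otimes n}$ for eigenvalues between $2^{-nS-n^{2/3}}$ and $2^{-nS+n^{2/3}}$. Let $\Pi_\bx\leq\Pi$ be the spectral projector of $\Pi\gamma_\bx\Pi$, viewed as an operator on the range of $\Pi$, for eigenvalues at most $2^{-nS'+2n^{2/3}}$. Then
\begin{equation}\label{eq:proj}
\Pi_\bx\gamma_\bx\Pi_\bx\leq2^{-nS'+o(n)}\Pi,\qquad\Pi_\bx\gamma^{\otimes n}\Pi_\bx\leq2^{-nS+o(n)}\Pi,\qquad\Pi\leq2^{nS+o(n)}\gamma^{\otimes n}.
\end{equation}
Let $J_\bx$ be the sum of $F_{\by'}$ over all $\by'$ for which $(\bx,\by')$ is typical. We claim that
\begin{equation}\label{eq:weight}
\sum_\bx P(\bx)\Tr[(1-R_\bx)\gamma_\bx]\to0\qquad\text{for }R_\bx=\Pi,\ J_\bx\text{ and }\Pi_\bx.
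\end{equation}
For $\Pi$ and $J_\bx$ this is Chebyshev's inequality. The projector $\Pi-\Pi_\bx$ has rank at most $2^{nS'-2n^{2/3}}$. The part of $\gamma_\bx$ with eigenvalues at most $2^{-nS'+n^{2/3}}$ thus has weight at most $2^{-n^{2/3}}$ on it. The remaining part of $\gamma_\bx$ has vanishing average trace, again by Chebyshev's inequality. This proves~\eqref{eq:weight}.

\emph{Selecting a type.} For a family $L=(L_{\bw\bx})$ of operators on $C_Y^{\otimes n}$, set
$$\|L\|^2=\sum_{(\bw,\bx,\by,\bz)\text{ typical}}P(\bw|\bx\by)\Tr\big[E_{\by\bz}L_{\bw\bx}\tau_\bx L_{\bw\bx}^\dagger\big].$$
Every summand is a positive semidefinite quadratic form in $L$, so $\|\cdot\|$ is a seminorm. Also $\|1\|\to1$. If $L$ does not depend on $\bw$, dropping typicality gives $\|L\|^2\leq\sum_\bx P(\bx)\Tr[L_\bx\gamma_\bx L_\bx^\dagger]$. Consider
$$1-\Pi J_\bx\Pi_\bx=(1-\Pi)+\Pi(1-J_\bx)+\Pi J_\bx(1-\Pi_\bx).$$
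Each term on the right is a contraction times some $1-R_\bx$, and $(1-R_\bx)^2\leq1-R_\bx$. By~\eqref{eq:weight} their seminorms tend to 0, so $\|\Pi J_\bx\Pi_\bx\|\to1$.

For a joint type $T_{WXY}$ whose $XY$ marginal is typical, define
$$K^T_{\bw\bx}=\sum_{\by':\ (\bw,\bx,\by')\text{ has type }T}\Pi F_{\by'}\Pi.$$
Then $0\leq K^T_{\bw\bx}\leq\Pi$ and $\sum_TK^T_{\bw\bx}\Pi_\bx=\Pi J_\bx\Pi_\bx$. There are polynomially many types, so by the triangle inequality one of them, $T=T_n$, has
\begin{equation}\label{eq:N}
N:=\|K^T_{\bw\bx}\Pi_\bx\|^2\geq2^{-o(n)}.
\end{equation}
Its $WX$ marginal is typical, since otherwise $N=0$. Let $Q'$ be the limit of a convergent subsequence of $(T_n)$. Then $Q'_{XY}=P_{XY}$ and $Q'_{WX}=Q_{WX}$. We now bound $N$ from above in two ways, writing $K=K^T_{\bw\bx}$.

\emph{First bound.} On typical tuples $P(\bw|\bx\by)=2^{n\kappa(Q)+o(n)}P(\bw|\by)$. We substitute this, drop typicality and sum over $\bz$. Using~\eqref{eq:proj} and $K\Pi K\leq K$,
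\begin{align*}
N&\leq2^{n\kappa(Q)+o(n)}\sum_{\bw,\bx,\by}P(\bw|\by)P(\bx)\Tr[F_\by K\Pi_\bx\gamma_\bx\Pi_\bx K]\\
&\leq2^{n(\kappa(Q)-S')+o(n)}\sum_{\bw,\by}P(\bw|\by)\Tr\Big[F_\by\sum_\bx P(\bx)K^T_{\bw\bx}\Big].
\end{align*}
By~\eqref{eq:types} applied for each $(\bw,\by')$, the inner sum is at most $2^{-nI(X:WY)_T}\Pi$. Summing over $\bw$ and then $\by$ leaves $\Tr\Pi\leq2^{nS+o(n)}$. Comparison with~\eqref{eq:N} gives, in the limit,
$$I(X:WY)_{Q'}\leq\kappa(Q)+S-S'.$$
The left side is $I(X:Y)+\kappa(Q')$ and $S-S'=I(X:C_Y)$, so this is~\eqref{eq:split1}.

\emph{Second bound.} On typical tuples $P(\bw|\bx\by)=2^{n(u(Q)-u(\hat Q))+o(n)}P(\bw|\bx\bz)$. We substitute this, retain only the typicality of $(\bx,\bz)$, sum over $\by$ and use $\tau_\bx\leq\gamma^{\otimes n}\otimes\beta^{\otimes n}$. This gives
$$N\leq2^{n(u(Q)-u(\hat Q))+o(n)}\sum_{(\bx,\bz)\text{ typical}}P(\bz)\sum_\bw P(\bw|\bx\bz)\Tr[K\Pi_\bx\gamma^{\otimes n}\Pi_\bx K].$$
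By~\eqref{eq:proj} the trace is at most $2^{-nS+o(n)}\Tr K$, and $\Tr[F_{\by'}\Pi]\leq2^{nS+o(n)}P(\by')$. By~\eqref{eq:types} the trace is therefore at most $2^{-nI(Y:WX)_T+o(n)}$. The sum of $P(\bz)$ over typical $(\bx,\bz)$ is at most $2^{nH(X|Z)+o(n)}$. Comparison with~\eqref{eq:N} gives
$$I(Y:WX)_{Q'}\leq u(Q)-u(\hat Q)+H(X|Z).$$
The left side is $I(X:Y)+u(Q')$ and $H(X|Z)-I(X:Y)=d$, so this is~\eqref{eq:split2}.
\end{proof}

\subsection{Inequalities with exponential coefficients}
Each splitting roughly halves the average of $u$, while $\kappa$ grows only additively. A binary recursion of this kind also underlies the classical exponential families of~\cite{DFZ,book}.

\begin{lemma}\label{lem:tree}
For any extension $Q$ and integer $s\geq0$, there is a list of $2^s$ extensions, each with $WX$ marginal $Q_{WX}$, over which the averages of $u$ and $\kappa$ obey
\begin{equation}\label{eq:tree}
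\bar u\leq d+2^{-s}u(Q),\qquad\bar\kappa\leq\kappa(Q)+\tfrac14(s+1)\Delta.
\end{equation}
Consequently,
\begin{equation}\label{eq:star}
m(Q)-2\kappa(Q)\leq\tfrac12(s+3)\Delta+2^{-s}u(Q).
\end{equation}
\end{lemma}
\begin{proof}
Start with $Q$. In each of $s$ rounds, replace every extension $R$ in the list by $\hat R$ and the extension $R'$ of Lemma~\ref{lem:split}. By~\eqref{eq:split2}, a round takes $\bar u$ to at most $(\bar u+d)/2$, which gives the first bound.

By Lemma~\ref{lem:transfer}, \eqref{eq:deltas} and~\eqref{eq:split1}, the first round increases $\bar\kappa$ by at most $\Delta/2$. From then on exactly half of the list consists of $Y$-extensions. Each further round thus adds at most $(b+c+\delta_Y+\delta_Z)/4\leq\Delta/4$. This gives the second bound.

Finally, averaging Lemma~\ref{lem:transfer} over the list gives $m(Q)-2\bar\kappa\leq\bar u+b+c$, and~\eqref{eq:star} follows.
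\end{proof}

\begin{thm}\label{thm:main}
Every distribution compatible with $C_3^\qQ$ obeys, for all integers $s,k\geq0$,
\begin{equation}\label{eq:main}
t\leq\frac{s+2k+11}{4}\,\big(H(X)-2t\big)+2^{-s}I(Y:Z|X)+2^{-k}H(X).
\end{equation}
\end{thm}
\begin{proof}
First let $R_{WXV}$ be any extension in which $(W,X)$ is distributed as $(Z,X)$. Given $WXV$, draw $X'$ from $R_{X|WV}$. Then $(X',X,V)$ is a $V$-extension and $(X',X,W)$ is a $Z$-extension, with $X'$ as the auxiliary variable. Both have $u\leq H(X')=H(X)$. Averaging~\eqref{eq:star} for the two, with parameter $k$, yields
$$I(X':X)-I(X':X|V)-I(X':X|W)\leq\tfrac12(k+3)\Delta+2^{-k}H(X).$$
Expanding in entropies and using $I(X':X|VW)=0$, the left side equals
$$I(W:V)-I(W:V|X)-I(W:V|X')+I(W:V|XX').$$
The two subtracted terms both equal $u(R)$, and the last term is non-negative. Hence
\begin{equation}\label{eq:boot}
m(R)-\kappa(R)-u(R)\leq\tfrac12(k+3)\Delta+2^{-k}H(X).
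\end{equation}

Now regard $P_{XYZ}$ as a $Y$-extension with $W=Z$. It has $m=t+b$, $\kappa=b$ and $u=a$. All $2^s$ extensions supplied for it by Lemma~\ref{lem:tree} obey~\eqref{eq:boot}. Averaging and using~\eqref{eq:tree},
$$t-\tfrac14(s+1)\Delta-d-2^{-s}a\leq\tfrac12(k+3)\Delta+2^{-k}H(X).$$
Since $d\leq\Delta$, this implies~\eqref{eq:main}.
\end{proof}

\section{The shape of the entropy cones}\label{sec:shape}

\subsection{Classical and quantum sources}
A set is \emph{semialgebraic} if it is a finite Boolean combination of sets defined by polynomial inequalities. This covers polyhedra, the feasible sets of semidefinite programs and all their projections. For a set $\cS$ of vectors, define
$$\phi_\cS(r)=\inf\{\Delta(v)/t(v)\mid v\in\cS,\ t(v)>0,\ a(v)\leq r\,t(v)\}.$$

\begin{thm}\label{thm:shape}
Let $\Gamma^*(C_3^\cC)\subseteq\cS\subseteq\cK(C_3^\qQ)$. Then, as $r\to\infty$,
\begin{equation}\label{eq:phi}
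\frac{4-o(1)}{\log r}\leq\phi_\cS(r)\leq\frac{4+\log e+o(1)}{\log r},
\end{equation}
and $\cS$ is not semialgebraic. In particular, neither $\cK(C_3^\cC)$ nor $\cK(C_3^\qQ)$ is semialgebraic, and hence neither is polyhedral.
\end{thm}
\begin{proof}
The upper bound follows from~\eqref{eq:example} with $p=3/r$.

The inequalities~\eqref{eq:main} and $\Delta\geq0$ are linear and homogeneous, so they hold on $\cK(C_3^\qQ)$. With $a\leq rt$ and $H(X)=2t+\Delta$ they give
$$(1-2^{-s}r-2^{1-k})\,t\leq\tfrac14(s+2k+15)\Delta.$$
For $r>8$ choose $k=\lceil\log\log r\rceil$ and $s=\lceil\log r\rceil+k$. Then
$$\phi_\cS(r)\geq\frac{4(1-3/\log r)}{\log r+3\log\log r+19},$$
which is the lower bound.

If $\cS$ were semialgebraic, then so would be $\phi_\cS$, by the Tarski--Seidenberg theorem. A semialgebraic function that is positive for large $r$ is asymptotic to $\alpha r^q$, with $\alpha>0$ and $q$ rational~\cite{BCR}. This is incompatible with~\eqref{eq:phi}.
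\end{proof}

In particular, suppose we introduce finitely many auxiliary variables or inflated copies of the nodes, impose finitely many linear entropic constraints, and marginalise. The outcome is polyhedral, so it is never the true cone, whichever non-Shannon inequalities are included.

\subsection{Larger causal structures}
A simple graph defines a causal structure with an observed node at each vertex and an independent source on each edge. For paths the entropy cone is polyhedral~\cite{line}.

\begin{cor}
If the graph contains a cycle, then neither the classical nor the quantum entropy cone of this causal structure is semialgebraic.
\end{cor}
\begin{proof}
Let $X_1,\ldots,X_n$ be a shortest cycle, which has no chords. Set $X=X_1$, $Y=(X_2,\ldots,X_{n-1})$ and $Z=X_n$. These variables are compatible with $C_3^\qQ$, so the lower bound in~\eqref{eq:phi} holds. It remains to reproduce the values of $H(X)$, $t$ and $a$ from Example~\ref{ex:rare} when $n\geq4$. We use a randomised encoding of OR in the manner of~\cite{FKN}.

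Place the bits $C$, $A$ and $B$ on the edges $X_1X_2$, $X_{n-1}X_n$ and $X_nX_1$, and generate $X$ and $Z$ as before. On each edge $X_jX_{j+1}$ with $2\leq j\leq n-2$, place a uniformly random permutation $\pi_j$ of $\{0,1,2\}$. Let
$$X_2=\pi_2(C),\qquad X_j=\pi_j\pi_{j-1}^{-1}\quad(3\leq j\leq n-2),\qquad X_{n-1}=\pi_{n-2}(2A).$$
The middle outputs are independent of $(\pi_2,A,B,C)$ and determine $\pi_{n-2}\pi_2^{-1}$. Thus $Y$ is equivalent to these outputs together with $(\pi_2(C),\pi_2(2A))$. The latter is a uniformly random pair of equal symbols if $A\vee C=0$, and of distinct symbols otherwise.

So $Y$ determines $A\vee C$ and, given this bit, is independent of $ABC$. The three quantities are therefore unchanged, and the proof of Theorem~\ref{thm:shape} applies.
\end{proof}

\subsection{Sources in other non-signalling theories}
Theory-independent constraints on the triangle are usually obtained by rewiring copies of its devices into lines and larger polygons~\cite{HLP,Gisin,GG}. We construct a theory in which all such rewirings are consistent. It uses signed weights on the sources (see~\cite{BH} for other uses of these in networks).

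\begin{lemma}\label{lem:gpt}
Let $P_0$ be generated in $C_3^\cC$ with finite sources and with all response probabilities at least $\eta>0$. Then any distribution $P$ with the same two-party marginals as $P_0$ is compatible with $C_3^\gG$.
\end{lemma}
\begin{proof}
Let the sources take values in $\Lambda$, let $D=P-P_0$, and fix an integer $M\geq2\eta^{-6}$. Let $\mathcal{J}=\mathcal{X}\times\mathcal{Y}\times\mathcal{Z}\times\{1,\ldots,M\}$, with elements $j=(x_j,y_j,z_j,l_j)$.

Introduce six system types, one for each arrow of $C_3$. Each is a real vector space with basis $\Lambda\sqcup\mathcal{J}$, and systems compose by the tensor product. Discarding is the functional equal to 1 on $\Lambda$ and 0 on $\mathcal{J}$. The source $A$ prepares
$$\sum_{\lambda\in\Lambda}P_A(\lambda)\,\lambda\otimes\lambda+\sum_{j\in\mathcal{J}}j\otimes j,$$
and similarly for $B$ and $C$. The effect for the outcome $x$ maps
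$$\lambda\otimes\lambda'\mapsto P_0(x|\lambda,\lambda'),\qquad j\otimes j\mapsto\frac{D(x_j,y_j,z_j)}{M}\Big(\delta_{x,x_j}-\frac1{|\mathcal{X}|}\Big),$$
and annihilates all other basis vectors. The effects for $y$ and $z$ are analogous, without the factor $D/M$. The effects of each measurement sum to discarding both inputs.

The tests of the theory are those generated from these preparations and measurements, discarding, identities, swaps and classical randomness. We allow sequential and parallel composition, conditioning on earlier outcomes and coarse-graining. Summing any test over its outcomes and discarding its outputs equals discarding its inputs. Hence probabilities are normalised and the deterministic effect is unique, i.e., the theory is causal.

We must check that probabilities are non-negative. Each is a non-negative combination of products of values of connected closed diagrams. Such a diagram is either a path that ends in discarding or, because of the system types, a cycle with $3k$ effects. Its value is a contribution from $\Lambda$, which is a probability in a classical network, plus a contribution from $\mathcal{J}$.

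For a path the second contribution vanishes. For a cycle with $k\geq2$ the first is at least $\eta^{3k}$, while the second has modulus at most
$$M^{1-k}\sum_{x,y,z}|D(x,y,z)|^k\leq2M^{1-k}\leq\eta^{6(k-1)}\leq\eta^{3k}.$$
For $k=1$ the first is $P_0(x,y,z)$. The second is $D(x,y,z)$, because all two-party marginals of $D$ vanish. Thus all values are non-negative, and the triangle itself yields $P$.
\end{proof}

\begin{thm}
The cone $\cK(C_3^\gG)$ is the polyhedral cone defined by the Shannon inequalities for $X$, $Y$, $Z$ and the three inequalities of Proposition~\ref{prop:fritz}.
\end{thm}
\begin{proof}
These inequalities are valid, so we need only show that they suffice. Use the coordinates
$$(H(X|YZ),\ H(Y|XZ),\ H(Z|XY),\ a,\ b,\ c,\ t).$$
The inequalities say that the first three are at least $\max(0,t)$ and the next three at least $\max(0,-t)$. Their cone is thus generated by the first six unit vectors and
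$$v_-=(0,0,0,1,1,1,-1),\qquad v_+=(1,1,1,0,0,0,1).$$
The unit vectors arise from a uniform bit held by one party or shared by two. The vector $v_-$ arises from $X=B\oplus C$, $Y=A\oplus C$, $Z=A\oplus B$ with uniform bits.

For $v_+$, let $A,B,C,U_0,\ldots,U_3$ be independent and uniform on $n$ symbols. Consider the two triples of \emph{unordered} pairs
$$\big(\{B,C\},\{A,C\},\{A,B\}\big)\qquad\text{and}\qquad\big(\{U_0,U_1\},\{U_0,U_2\},\{U_0,U_3\}\big).$$
The first is compatible with $C_3^\cC$, and the two have the same two-party marginals. This remains so if each output is independently replaced by a uniform one with small probability. By Lemma~\ref{lem:gpt} and continuity, the entropy vector of the second triple lies in $\cK(C_3^\gG)$. Ordering the pairs requires at most three bits, so this vector is $v_+\log n+O(1)$. Dividing by $\log n$ and letting $n\to\infty$ gives $v_+$.
\end{proof}

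The vector $v_+$ has $\Delta=a=0$ and $t=1$. It violates every inequality of Proposition~\ref{prop:matus}, as well as~\eqref{eq:main} for $k\geq2$. These inequalities therefore distinguish quantum sources from more general ones without post-selection.

\section{Open Problems}\label{sec:open}
We have not decided whether $\cK(C_3^\cC)$ and $\cK(C_3^\qQ)$ are equal. Proposition~\ref{prop:matus} rules out one family of~\cite{nonShan} as a witness of a difference, but we have not treated the others. Theorem~\ref{thm:shape} shows that in the regime studied here the two cones can differ only in a constant, which lies between $4$ and $4+\log e\approx5.44$. We do not know its value in either case.

Our quantum inequalities concern the Shannon entropies of measurement outcomes, and are not new inequalities for the von Neumann entropy of general states. It would be useful to know which other classical arguments that copy an unobserved variable have a counterpart like Lemma~\ref{lem:split}.

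Finally, Proposition~\ref{prop:nonconvex} shows that an entropy vector can certify incompatibility with a causal structure even though it obeys every valid homogeneous linear inequality. A systematic way to derive such scale-dependent constraints has yet to be found.

\end{document}
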